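\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bdy}{\partial}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Cosmetic surgeries on satellite knots]{Cosmetic Surgeries on Satellite Knots in Arbitrary 3-Manifolds \& Bordered Floer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use JSJ decompositions and bordered Floer theory to study the Cosmetic Surgery Conjecture for satellite knots in closed oriented $3$-manifolds. We prove that a satellite knot in any integer homology sphere has no purely cosmetic surgery along a slope that gives a hyperbolic surgery on the pattern. We also prove the conjecture for every winding number one satellite whose companion does not generate first homology. As an application, we verify the conjecture for the twisted Mazur satellites of all null-homologous knots in all closed oriented $3$-manifolds, apart from finitely many companion exteriors.
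\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in a closed oriented $3$-manifold $Y$, and let $Y_r(K)$ be the result of surgery along a slope $r$. Two distinct slopes $r,r'$ are \emph{purely cosmetic} if $Y_r(K)\cong Y_{r'}(K)$, where $\cong$ always means orientation-preserving homeomorphism. Gordon's Cosmetic Surgery Conjecture \cite{Go} predicts that this never happens when the exterior of $K$ is irreducible and is not a solid torus.

For knots in $S^3$ a great deal is known. Tao proved the conjecture for cables and composite knots \cite{T1,T2}. Petkova--Wong \cite{PW} proved it for many twisted Mazur pattern satellites, by computing their Floer thickness and applying a bound of Hanselman \cite{Ha}. Daemi--Lidman--Miller Eismeier \cite{DLM} reduced the conjecture in $S^3$ to the pair $\{\pm2\}$, Ren \cite{R1} reduced it to hyperbolic knots, and a recent preprint \cite{OA} settles it. The Floer-theoretic arguments in \cite{Ha,DLM} depend on the Floer homology of $S^3$ being as small as possible. For a general $Y$ the conjecture is open; see \cite{BL,IJT,Le} for partial results.

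In this paper we treat satellite knots with no assumption on the Floer homology of $Y$. A \emph{companion} is a knot $C\subset Y$ whose exterior $X$ is irreducible and has incompressible boundary. Let $V$ be its tubular neighborhood. A \emph{pattern} is a knot $P\subset V$ that does not lie in a ball and is not isotopic to the core. We write $w$ for its winding number, $V_r$ for the result of $r$-surgery on $P$ in $V$, and $P(C)$ for $P$ regarded as a knot in $Y$. The identification of $V$ with a standard solid torus is arbitrary, so all twistings of a pattern are included.

\begin{theorem}\label{thm:hyp}
Suppose that $V_r$ is hyperbolic, and that one of the following holds:
\begin{enumerate}
\item $Y$ is an integer homology sphere;
\item $w=0$;
\item $w\neq0$, and $H_1(Y)/[C]$ is not a cyclic group of order dividing $w$.
\end{enumerate}
Then $Y_r(P(C))\not\cong Y_{r'}(P(C))$ for every slope $r'\neq r$.
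\end{theorem}

If $V\setminus P$ is hyperbolic, the hypothesis on $V_r$ fails for only finitely many slopes, and these do not depend on $Y$ or $C$. The theorem applies in particular to the pair $\{\pm1\}$ in a homology sphere, where linking forms and Casson--Gordon invariants give no information.

Our second result allows arbitrary patterns and slopes. Call a pair $\{r,r'\}$ \emph{inherited} if $\bdy V$ compresses in both $V_r$ and $V_{r'}$. In that case $P$ is a closed braid, and up to lens space summands both surgeries are surgeries on $C$. We say that $X$ \emph{embeds} in a $3$-manifold if it has a $\pi_1$-injective embedding there, with either orientation.

\begin{theorem}\label{thm:embed}
Let $\{r,r'\}$ be a purely cosmetic pair for $P(C)$ that is not inherited. Suppose that $w\neq0$, or that the JSJ piece of $X$ containing $\bdy X$ is hyperbolic, or that $V_r$ is hyperbolic. Then $X$ embeds in $V_r$ or in $V_{r'}$.
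\end{theorem}

Such an embedding is usually excluded by homology.

\begin{corollary}\label{cor:hom}
If $w\neq 0$ and $H_1(Y)/[C]$ is not a cyclic group of order dividing $w$, then every purely cosmetic pair for $P(C)$ is inherited. If $w=\pm1$ and $[C]$ does not generate $H_1(Y)$, then $P(C)$ satisfies the Cosmetic Surgery Conjecture.
\end{corollary}

Together, the two theorems carry the result of Petkova--Wong from $S^3$ to all closed oriented $3$-manifolds.

\begin{corollary}\label{cor:mazur}
Let $P$ be a pattern with hyperbolic complement and $w=\pm1$, for example the Mazur pattern. There is a finite list of $3$-manifolds, depending only on $P$, with the following property. If $C$ is a null-homologous companion in any closed oriented $3$-manifold, and its exterior is not on the list, then every twisted satellite of $C$ with pattern $P$ satisfies the Cosmetic Surgery Conjecture.
\end{corollary}

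We do not prove the conjecture for all satellite knots. Three kinds of pairs remain: inherited pairs, which are a question about the companion; pairs not covered by Theorem~\ref{thm:hyp} for which $X$ embeds in $V_r$ or $V_{r'}$; and pairs with $w=0$ for which neither $V_r$, nor $V_{r'}$, nor the piece of $X$ containing $\bdy X$ is hyperbolic.

The idea of comparing the JSJ pieces of two surgeries on a satellite is due to Tao and Ren \cite{T1,T2,R1}. We use it to cancel $X$ from a homeomorphism $X\cup V_r\cong X\cup V_{r'}$ while keeping control of the boundary torus. Counting pieces cannot exclude a homeomorphism that exchanges the two sides of this torus, and this is where bordered Floer theory enters. The square of such a homeomorphism maps $V_r$ to $V_{r'}$, and when $w\neq0$ it acts on the torus by a hyperbolic matrix. On the other hand, the immersed curves of $V_r$ and $V_{r'}$ are closely related, since both manifolds come from a solid torus by surgery. We show that these two facts force $X$ to be Floer simple. The obstruction of Boyer--Lines then applies, as in the special cases treated in \cite{PW}.

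The preprint \cite{OA} is needed only when $w=0$ and $\{r,r'\}=\{\pm2\}$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects background on surgery in solid tori, JSJ decompositions, and bordered Floer theory. In Section~\ref{sec:cancel} we prove the cancellation result. In Section~\ref{sec:swap} we rule out homeomorphisms that exchange the two sides. In Section~\ref{sec:csc} we prove the results stated above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surgery on the pattern}
Let $T=\bdy V$, with meridian $m$ and a longitude $l$. Let $\mu,\lambda$ be the meridian of $P$ and the longitude of $P$ that is homologous to $wl$ in $V\setminus P$. The slope $p/q$ is $p\mu+q\lambda$. In homology $m=w\mu$, and
\[
H_1(V_{p/q})=\langle \mu,l\mid p\mu+qwl\rangle .
\]
Therefore
\begin{equation}\label{eq:rel}
H_1(V_{p/q},T)\text{ is cyclic of order }\gcd(p,w).
\end{equation}
Unless $p=w=0$, the manifold $V_{p/q}$ is a rational homology solid torus, and its rational longitude is the slope spanned by
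\begin{equation}\label{eq:long}
p\,m+qw^2\,l .
\end{equation}
When $w\ne0$, this slope determines $p/q$.

We use the following consequence of theorems of Gabai \cite{Ga} and Scharlemann \cite{Sc}.

\begin{theorem}\label{thm:gs}
We have $V_r=B_r\,\#\,L_r$, where $B_r$ is irreducible and $L_r$ is $S^3$ or a lens space. If $r\neq\infty$ and $B_r$ is a solid torus, then $P$ is a $0$- or $1$-bridge braid, or a cable of one. In particular, there are no inherited pairs when $|w|\leq1$.
\end{theorem}

\subsection{A complexity}
Let $Z$ be a compact oriented $3$-manifold whose boundary is empty or a union of tori. Let $\vol(Z)$ be its simplicial volume. Let $s(Z)$ be the sum of $\max(0,-\chi^{\rm orb})$ over the base orbifolds of the Seifert JSJ pieces of its prime summands. We order the pairs
\[
c(Z)=(\vol(Z),s(Z))
\]
lexicographically. Both entries are additive under connected sum and under gluing along incompressible tori. Simplicial volume is also subadditive under gluing along arbitrary tori, and it strictly decreases under Dehn filling of a hyperbolic manifold \cite{Gr,So,Th}.

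We write $N_2$ for the twisted $I$-bundle over the Klein bottle. It has two Seifert fibrations, with different fiber slopes. One is over a disk with two cone points. The other is over a M\"obius band, and its fiber is the rational longitude. The only JSJ pieces with nonempty incompressible boundary and $c=0$ are $T^2\times I$ and $N_2$. A Haken Seifert manifold with $s>0$ has a unique fibration up to isotopy \cite{Sco}.

\begin{lemma}\label{lem:fill}
Let $Z$ be a disjoint union of irreducible manifolds with incompressible toral boundary, and let $\widehat Z$ be obtained by filling some of its boundary tori. Then $c(\widehat Z)\leq c(Z)$. The inequality is strict if some filled torus lies in a JSJ piece with $c>0$.
\end{lemma}

\begin{proof}
We induct on the number of pieces plus the number of filled tori. Choose a filled torus, lying in a piece $S$, with $c(S)>0$ if possible. If $S$ is hyperbolic, then $\vol(\widehat Z)<\vol(Z)$.

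Otherwise let $\widehat S$ be the result of filling $S$ along this one torus. By \cite{He} there are two possibilities. The first is that the fibration extends, and $\bdy\widehat S$ is empty or incompressible. Then $\chi^{\rm orb}$ increases, so $s(\widehat S)\leq s(S)$, with strict inequality if $s(S)>0$. We replace $S$ by $\widehat S$ and apply the inductive hypothesis. The second is that $\widehat S$ is a connected sum of solid tori, lens spaces, and copies of $S^1\times S^2$. Then $\widehat Z$ is obtained by connected sums from manifolds with $c=0$ and a filling of $\overline{Z\setminus S}$. So $c(\widehat Z)\leq c(Z)-c(S)$ by induction.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\{r,r'\}$ be a purely cosmetic pair for $P(C)$ that is not inherited. Then $B_r$ and $B_{r'}$ are rational homology solid tori with incompressible boundary, $X\cup B_r\cong X\cup B_{r'}$, and $L_r\cong L_{r'}$.
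\end{lemma}

\begin{proof}
Say $B_r$ has incompressible boundary. Then $X\cup B_r$ is irreducible and toroidal, so it is a prime summand of $X\cup B_{r'}$.

Suppose that $B_{r'}$ is a solid torus. If $X\neq N_2$, Lemma~\ref{lem:fill} gives $c(X\cup B_{r'})<c(X)\leq c(X\cup B_r)$, a contradiction. If $X=N_2$, we contradict the fact that no filling of $N_2$ contains an incompressible torus. So $B_{r'}$ has incompressible boundary too, and uniqueness of prime decompositions gives the two homeomorphisms.

Finally, if $w=0$, then $0$-surgery has larger first Betti number than any other surgery on $P(C)$. So the case $p=w=0$ does not occur.
\end{proof}

\subsection{Bordered Floer theory}
We work over $\mathbb F_2$. Hanselman--Rasmussen--Watson \cite{HRW1,HRW2} describe the bordered invariant of a manifold $E$ with torus boundary as a collection of immersed curves with local systems in the punctured torus $\bdy E\setminus z$. The dimension of $\hfhat$ of a filling is a geometric intersection number with a line.

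When the curves are pulled tight, they become straight segments that begin and end at $z$, together with closed geodesics parallel to the rational longitude. The $\Z/2$-grading orients them. Listing their homology classes, repeated according to the dimensions of the local systems, gives the following form of the pairing theorem.

\begin{theorem}[\cite{HRW1,HRW2}]\label{thm:norm}
Let $E$ be a rational homology solid torus. There are nonzero classes $v_1,\dots,v_k\in H_1(\bdy E;\Z)$ such that the seminorm
\[
\|\gamma\|_E=\sum_i|\gamma\cdot v_i|,\qquad \gamma\in H_1(\bdy E;\R),
\]
equals $\dim\hfhat(E(\gamma))$ for every primitive class $\gamma$ other than the rational longitude. If $E$ is an integer homology solid torus with longitude $a$, we may take $\sum_iv_i=a$.
\end{theorem}

A manifold with torus boundary is \emph{Floer simple} if it has at least two L-space fillings. Alexander polynomials are normalized to be symmetric, with $\Delta(1)=1$.

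\begin{lemma}\label{lem:alex}
Let $J$ be a knot in an integer homology sphere whose exterior is irreducible, Floer simple, and not a solid torus. Then $\Delta_J''(1)>0$.
\end{lemma}

\begin{proof}
By Rasmussen--Rasmussen \cite[Section 2]{RR}, the exterior fibers over the circle, and all coefficients of the series $\Delta_J(t)/(1-t)$ are $0$ or $1$. The fiber is not a disk, so $\Delta_J\neq1$. Hence the nonzero coefficients of $\Delta_J$ are alternately $+1$ and $-1$, starting with $+1$. If $n_0>n_1>\dots$ are the positive exponents that occur, then $\Delta_J''(1)=2\sum_j(-1)^jn_j^2>0$.
\end{proof}

In particular, $\Delta''_J(1)\geq0$ for every knot $J\subset S^3$ with a nontrivial L-space surgery. We will combine this with the following obstruction.

\begin{theorem}[{\cite[Proposition 5.1]{BL}}]\label{thm:bl}
If a knot $K$ in an integer homology sphere has a purely cosmetic pair, then $\Delta_K''(1)=0$.
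\end{theorem}

\section{Cancelling the companion}\label{sec:cancel}

Let $S$ be the JSJ piece of $X$ that contains $T$. In this section we prove the following.

\begin{proposition}\label{prop:cancel}
Let $B$ and $B'$ be irreducible rational homology solid tori with incompressible boundary $T$. Suppose that $X\cup_TB\cong X\cup_TB'$, and that $X$ embeds in neither $B$ nor $B'$.
\begin{enumerate}
\item The rational longitudes of $B$ and $B'$ are the same slope on $T$.
\item If $S$ or $B$ is hyperbolic, there is an orientation-preserving homeomorphism $B\to B'$ that acts on $H_1(T)$ by $\pm I$.
\end{enumerate}
\end{proposition}

Write $Z=X\cup B$ and $Z'=X\cup B'$. The JSJ tori of $Z$ are those of $X$, those of $B$, and $T$, except that $T$ is omitted when the pieces on its two sides have matching Seifert fibrations. The same holds for $Z'$. Fix an orientation-preserving homeomorphism $h\colon Z\to Z'$ that takes JSJ tori to JSJ tori. By additivity, $c(B)=c(B')$.

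A \emph{branch} of $Z$ is the closure of one side of a separating JSJ torus. A branch $L$ is \emph{small} if $c(L)\leq c(B)$ and $X$ does not embed in $L$. We use the same terms for $Z'$, so that $h$ gives a bijection between small branches.

\begin{lemma}\label{lem:small}
Every small branch of $Z$ lies in $B$ or in the interior of $X$. Every branch $L\subset B$ is small, and $c(L)<c(B)$ unless $L=B$. The same holds for $Z'$ and $B'$.
\end{lemma}

\begin{proof}
If $\bdy L\subset B$, then $L$ lies in $B$ or contains $X$, and in the second case it is not small. If $\bdy L$ lies in the interior of $X$, then $L$ lies in $X$ or contains $S\cup B$. Here $S$ has at least two boundary tori, so $c(S)>0$, and again $L$ is not small in the second case. Finally, a branch $L\subsetneq B$ misses the piece of $B$ containing $T$. That piece has at least two boundary tori, so it has $c>0$.
\end{proof}

\subsection{The piece $S$ is hyperbolic}
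Here $T$ is a JSJ torus of both $Z$ and $Z'$. Let $\mathcal B$ be the set of branches $L$ in the interior of $X$ with $L\cong B$. No two of them are nested, by the argument for Lemma~\ref{lem:small}, and no two cover $Z$. So they are pairwise disjoint.

By Lemma~\ref{lem:small}, the branches of $Z$ that are homeomorphic to $B$ are $B$ and the members of $\mathcal B$. Those of $Z'$ are the members of $\mathcal B$ and possibly $B'$. Thus $h$ induces a bijection $\mathcal B\cup\{B\}\to\mathcal B\cup\{B'\}$. Following the orbit of $B$, we find $j\geq1$ and distinct $B_1,\dots,B_{j-1}\in\mathcal B$ with
\[
B\xrightarrow{\ h\ }B_1\xrightarrow{\ h\ }\cdots\xrightarrow{\ h\ }B_{j-1}\xrightarrow{\ h\ }B'.
\]
Let $A$ be the action of the composite $B\to B'$ on $H_1(T)$. It suffices to show that $A=\pm I$.

The map $h$ restricts to a self-homeomorphism of $X_1=\overline{X\setminus\bigcup_i B_i}$ that permutes the $j$ boundary tori cyclically. Since $h^j$ preserves $S$ and $T$, Mostow rigidity shows that $A$ has finite order. Use $h,\dots,h^{j-1}$ to identify $H_1(\bdy X_1;\R)$ with $H_1(T;\R)^j$. The intersection form becomes the sum of $j$ copies of the form on $T$, and $h^j$ acts as $A\oplus\dots\oplus A$.

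The kernel of $H_1(\bdy X_1;\R)\to H_1(X_1;\R)$ is a Lagrangian subspace preserved by $h^j$. So a nonzero vector $(y_1,\dots,y_j)$ in it satisfies $\sum_i y_i\cdot Ay_i=0$. If $A\neq\pm I$, then $A$ is conjugate in $SL_2(\R)$ to a rotation through an angle other than $0$ or $\pi$, and $y\mapsto y\cdot Ay$ is definite. This is a contradiction. Both parts of Proposition~\ref{prop:cancel} follow in this case.

\subsection{The piece $S$ is Seifert fibered}
We first fix a fibration of $S$, with fiber slope $f$ on $T$. If $X\neq N_2$, there is only one.

Suppose that $X=N_2$. Then $B$ and $B'$ contain no copy of $N_2$, so their Seifert pieces have orientable bases and $s>0$. If $T$ is a JSJ torus of $Z$ or of $Z'$, then $X$ is the only piece of either manifold that is homeomorphic to $N_2$. So $h(X)=X$. The map $h$ preserves the two fiber slopes of $X$, so it acts on $H_1(T)$ by $\pm I$, and we are done. Otherwise, in each of $Z$ and $Z'$, a fibration of $X$ extends across $T$. It is the fibration over the M\"obius band exactly when the closed manifold has a piece with nonorientable base. So it is the same fibration in $Z$ and $Z'$, and we choose this one.

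If $T$ is not a JSJ torus of $Z$, let $R$ be the piece of $B$ containing $T$. If it is, let $R$ be a collar of $T$ in $B$. In both cases the fibration of $S$ extends over $R$, and we may regard $S\cup R$ as a JSJ piece of $Z$ with $s>0$. The components of $\overline{B\setminus R}$ are the \emph{legs} of $B$. Since $B$ contains no closed nonseparating orientable surface, each leg is a branch, and the base of $R$ is a punctured sphere or a punctured projective plane. Define $R'$ and the legs of $B'$ in the same way.

A \emph{marked branch} is a branch $L$ such that the adjacent piece outside $L$ is Seifert fibered with $s>0$, together with the fiber slope of that piece on $\bdy L$. Its \emph{type} is the oriented homeomorphism class of this pair. Legs are marked branches.

\begin{lemma}\label{lem:legs}
$B$ and $B'$ have the same number of legs of each type.
\end{lemma}

\begin{proof}
$Z$ and $Z'$ have the same number of small marked branches of each type. Those in the interior of $X$ are common to both. By Lemma~\ref{lem:small}, $B$ and $B'$ therefore contain the same number of marked branches of each type. Every marked branch in $B$ is a leg or lies properly inside exactly one leg, and the marked branches properly inside a leg are determined by its type. The lemma follows by downward induction on the number of JSJ pieces of a type.
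\end{proof}

Next we compare Euler numbers. Let $\Sigma$ be an oriented Seifert manifold. Suppose that for each boundary torus we are given a line in its real first homology, transverse to the fiber. Then the Euler number $e(\Sigma)\in\R$ is defined. It is additive under gluing along a fibered torus that has the same line on both sides. If a section class $\sigma$ spanning one of the lines is replaced by $\sigma+xf$, the Euler number changes by $x$, with a sign fixed by the orientation conventions.

A Seifert JSJ piece $\Sigma$ of $Z$ with $s>0$ has a \emph{canonical line} on each boundary torus, determined by the piece on the other side:
\begin{itemize}
\item[-] If that piece is hyperbolic, take the line orthogonal to the fiber of $\Sigma$ in the cusp metric.
\item[-] If it is Seifert fibered with $s>0$, take its fiber.
\item[-] If it is $N_2$, take its rational longitude.
\end{itemize}
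These lines are transverse to the fiber of $\Sigma$, by minimality of the JSJ decomposition. Let $E(Z)$ be the sum of the resulting Euler numbers, over all such pieces $\Sigma$. Let $G(Z)$ be the sum of $\dim H_1(F;\mathbb F_2)$ over the same pieces, where $F$ is the base surface with its boundary capped off. Then $E(Z)=E(Z')$ and $G(Z)=G(Z')$.

Fix a reference line on $T$, transverse to $f$. Define $e(R)$ and $e(R')$ using this line on $T$ and the canonical lines on the boundaries of the legs. The number $E(Z)$ is the sum of $e(R)$, a term that depends only on $X$, and one term for each leg that depends only on its type. The number $G(Z)$ splits in the same way. Lemma~\ref{lem:legs} now shows that
\begin{equation}\label{eq:euler}
e(R)=e(R'),
\end{equation}
and that the bases of $R$ and $R'$ are both orientable or both nonorientable.

If the bases are nonorientable, or if the rational longitude of some leg is the fiber, then the rational longitudes of $B$ and $B'$ are both $f$. Otherwise, the rational longitude of $B$ is the unique line on $T$ for which the Euler number of $R$ vanishes, when we use the rational longitudes of the legs on the other boundary tori. The difference between the canonical line and the rational longitude of a leg depends only on its type. So Lemma~\ref{lem:legs} and \eqref{eq:euler} prove part (1).

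For part (2), suppose that $B$ is hyperbolic. Then $R$ is a collar and $B$ is its own only leg. The only leg of $B'$ has complexity $c(B')$, so it is all of $B'$ by Lemma~\ref{lem:small}. We obtain an orientation-preserving homeomorphism $B\to B'$ that preserves $f$ and takes the canonical line of $B$ to that of $B'$. By \eqref{eq:euler}, these two lines in $H_1(T;\R)$ coincide. An element of $SL_2(\Z)$ that preserves a rational line and a second line is $\pm I$. This completes the proof of Proposition~\ref{prop:cancel}.\qed

\section{Homeomorphisms that exchange the two sides}\label{sec:swap}

We now treat the simplest situation in which $X$ does embed in $V_r$.

\begin{proposition}\label{prop:swap}
Suppose that $Y$ is an integer homology sphere, $w\neq0$, and $r\neq r'$. There is no orientation-preserving homeomorphism $h\colon X\cup V_r\to X\cup V_{r'}$ with $h(X)=V_{r'}$ and $h(V_r)=X$.
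\end{proposition}

\begin{proof}
Suppose that $h$ exists, and write $B=V_r$ and $B'=V_{r'}$. Take $l$ to be the Seifert longitude of $C$.

\medskip
\noindent\textbf{Step 1: The action on $T$.}
The two surgeries have the same first homology, so $r=p/q$ and $r'=p/q'$ with $p>0$ and $q\neq q'$. Neither $q$ nor $q'$ is zero, because $X$ is not a solid torus. Since $B\cong X$ is an integer homology solid torus, \eqref{eq:rel} gives $\gcd(p,w)=1$. Put
\[
Q=qw^2,\qquad Q'=q'w^2,\qquad t=Q'-Q\neq0 .
\]
By \eqref{eq:long}, the longitudes of $B$ and $B'$ are the primitive classes
\[
a=pm+Ql,\qquad a'=pm+Q'l=a+tl .
\]
We have $h_*a=\pm l$ and $h_*l=\pm a'$. The two signs agree, because $h$ reverses the orientation of $T$ and $l\cdot a=l\cdot a'$. So one of $\pm h_*$ is an automorphism $H$ of $H_1(T;\Z)$ with
\[
Ha=l,\qquad Hl=a+tl .
\]
From $pHm=l-Qa'=-pQm+(1-QQ')l$ we get
\begin{equation}\label{eq:div}
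p\ \text{ divides }\ 1-QQ' .
\end{equation}
The eigenvalues of $H$ are the roots $s_+>0>s_-$ of $s^2=ts+1$, with eigenvectors $\gamma_\pm=a+s_\pm l$. Since $t\neq0$, the numbers $s_\pm$ and $s_\pm^2$ are irrational. Let $\Lambda$ be the larger of $s_+^2$ and $s_-^2$. The other one is $\Lambda^{-1}$, and
\begin{equation}\label{eq:Lambda}
\Lambda>t^2 .
\end{equation}

Define linear functions $\varphi_\pm(v)=(\gamma_\pm\cdot v)/(\gamma_\pm\cdot a)$. For $v=\alpha a+\beta l$ we have $\varphi_\pm(v)=\alpha+\beta s_\mp$, and so
\[
\varphi_+(v)\varphi_-(v)=\alpha^2+t\alpha\beta-\beta^2=\frac{v\cdot Hv}{a\cdot l}.
\]
Since $H$ has no rational eigenvector and $|a\cdot l|=p$, this gives
\begin{equation}\label{eq:prod}
|\varphi_+(v)\varphi_-(v)|\geq\frac1p\qquad\text{for all nonzero }v\in H_1(T;\Z).
\end{equation}

\medskip
\noindent\textbf{Step 2: A bound on the curve of $B$.}
Let $\gamma$ be a slope on $T$ other than $m$, $a$, and $a'$. Filling $V$ along $\gamma$ gives a lens space, or $S^3$, with $\dim\hfhat=|\gamma\cdot m|$. The surgeries on $P$ in this manifold along $r$ and $r'$ are the rational homology spheres $B(\gamma)$ and $B'(\gamma)$. We apply Theorem~\ref{thm:norm} to the exterior of $P$ in the lens space, and use the triangle inequality on
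\[
q'(p\mu+q\lambda)-q(p\mu+q'\lambda)=p(q'-q)\mu .
\]
After multiplying by $w^2$, we obtain
\begin{equation}\label{eq:tri}
\Bigl|\,|Q'|\,\|\gamma\|_B-|Q|\,\|\gamma\|_{B'}\Bigr|\ \leq\ p\,|t|\,|\gamma\cdot m|\ =\ |\gamma\cdot(Q'a-Qa')| .
\end{equation}
By homogeneity and continuity, this holds for all $\gamma\in H_1(T;\R)$.

Applying $h$ twice gives a homeomorphism $B\to X\to B'$ that acts on $H_1(T)$ by $H^2$. Hence
\[
\|\gamma_\pm\|_{B'}=s_\pm^{-2}\,\|\gamma_\pm\|_B,\qquad \gamma_\pm\cdot a'=s_\pm^{-2}\,(\gamma_\pm\cdot a).
\]
Let $v_1,\dots,v_k$ be the classes that Theorem~\ref{thm:norm} assigns to $B$, with $\sum_i v_i=a$. Taking $\gamma=\gamma_\pm$ in \eqref{eq:tri}, we find
\begin{equation}\label{eq:mass}
\sum_i\varphi_\pm(v_i)=1,\qquad
\sum_i|\varphi_\pm(v_i)|\leq\frac{\bigl|Q'-Qs_\pm^{-2}\bigr|}{\bigl|\,|Q'|-|Q|s_\pm^{-2}\bigr|}.
\end{equation}

\medskip
\noindent\textbf{Step 3: All of the numbers $\varphi_\pm(v_i)$ are positive.}
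They are nonzero by \eqref{eq:prod}. If $QQ'>0$, the upper bound in \eqref{eq:mass} is $1$, and the claim follows.

Suppose that $QQ'<0$. Put $u=|Q|$ and $u'=|Q'|$. Then $|t|=u+u'$, and \eqref{eq:div} gives $p\leq 1+uu'$. The upper bounds in \eqref{eq:mass} are $(1+x_\pm)/(1-x_\pm)$, where
\[
\{x_+,x_-\}=\Bigl\{\frac{u}{u'\Lambda},\ \frac{u'}{u\Lambda}\Bigr\}.
\]
Both $x_\pm$ are less than $1$, by \eqref{eq:Lambda}. It follows from \eqref{eq:mass} that the negative terms $\varphi_\pm(v_i)$ have total absolute value at most $x_\pm/(1-x_\pm)$, and that every term has absolute value at most $1/(1-x_\pm)$.

Suppose that $\varphi_\epsilon(v_i)<0$ for some sign $\epsilon$ and some $i$. Then \eqref{eq:prod} gives
\[
\frac1p\leq\frac{x_\epsilon}{(1-x_+)(1-x_-)},\qquad\text{and so}\qquad 1\leq p\,x_\epsilon+x_++x_- .
\]
These estimates are symmetric in $u$ and $u'$, so we may assume that $x_\epsilon=u/(u'\Lambda)$. Multiplying by $\Lambda$, we get
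\[
\Lambda\ \leq\ (1+uu')\frac{u}{u'}+\frac{u}{u'}+\frac{u'}{u}\ =\ u^2+\frac{2u}{u'}+\frac{u'}{u}\ \leq\ (u+u')^2=t^2 .
\]
This contradicts \eqref{eq:Lambda}, and proves the claim.

\medskip
\noindent\textbf{Step 4: The Alexander polynomial.}
For every class $v$,
\[
\frac{l\cdot v}{l\cdot a}=\frac{s_+\varphi_+(v)-s_-\varphi_-(v)}{s_+-s_-}.
\]
By Step 3, the numbers $l\cdot v_i$ are nonzero and all have the same sign. The same is then true of the numbers $\gamma\cdot v_i$ for every slope $\gamma$ close enough to $l$. For these slopes,
\[
\dim\hfhat(B(\gamma))=\sum_i|\gamma\cdot v_i|=|\gamma\cdot a|=|H_1(B(\gamma))| .
\]
So $B(l)$ is an L-space, and $B$ is Floer simple.

Since $X\cong B$, Lemma~\ref{lem:alex} gives $\Delta_C''(1)>0$. Filling $V$ along $l$ gives $S^3$; let $P(U)$ be the image of $P$ there. The L-space $B(l)$ is a nontrivial surgery on $P(U)$, so $\Delta''_{P(U)}(1)\geq0$. The satellite formula $\Delta_{P(C)}(z)=\Delta_C(z^w)\,\Delta_{P(U)}(z)$ now yields
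\[
\Delta''_{P(C)}(1)=w^2\Delta_C''(1)+\Delta_{P(U)}''(1)>0 .
\]
This contradicts Theorem~\ref{thm:bl}.
\end{proof}

\section{Applications to the Cosmetic Surgery Conjecture}\label{sec:csc}

We begin by excluding the conclusion of Proposition~\ref{prop:cancel}(2).

\begin{lemma}\label{lem:rel}
Suppose that $r\neq r'$ and $L_r\cong L_{r'}$. There is no orientation-preserving homeomorphism $B_r\to B_{r'}$ that acts on $H_1(T)$ by $\pm I$.
\end{lemma}

\begin{proof}
If $w\neq0$, the rational longitudes \eqref{eq:long} are different. Suppose that $w=0$. The exterior of the trefoil $T_{2,3}$ has an orientation-preserving involution that acts on the homology of its boundary by $-I$. So a homeomorphism as in the statement would give
\[
S^3_r(P(T_{2,3}))\cong S^3_{r'}(P(T_{2,3})).
\]
The knot $P(T_{2,3})$ is nontrivial. By \cite{DLM}, a purely cosmetic pair for a nontrivial knot in $S^3$ must be $\{\pm2\}$, and by \cite{OA} this pair does not occur either.
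\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Suppose that $X$ embeds in neither $V_r$ nor $V_{r'}$. Then it embeds in neither $B_r$ nor $B_{r'}$, and by Lemma~\ref{lem:reduce} we may apply Proposition~\ref{prop:cancel}. If $w\neq0$, part (1) contradicts \eqref{eq:long}. In the other two cases, part (2) contradicts Lemma~\ref{lem:rel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Suppose that a copy $X_0$ of $X$ lies in the interior of $V_{p/q}$, and let $D$ be the closure of its complement. Then $D$ is connected and contains $T$, so
\[
H^3(V_{p/q},X_0)=H^3(D,\bdy X_0)=H_0(D,T)=0 .
\]
Hence $H^2(V_{p/q})\to H^2(X_0)$ is onto. By duality, $H_1(X,\bdy X)=H_1(Y)/[C]$ is a quotient of $H_1(V_{p/q},T)$. By \eqref{eq:rel}, it is cyclic of order dividing $w$. The first statement now follows from Theorem~\ref{thm:embed}. The second follows from the first and Theorem~\ref{thm:gs}.
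\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Suppose that $\{r,r'\}$ is purely cosmetic. It is not inherited, since $V_r$ is hyperbolic. In case (3) this already contradicts Corollary~\ref{cor:hom}.

In the other cases, write $B=V_r$. By Lemma~\ref{lem:reduce}, the manifold $B'=V_{r'}$ is irreducible with incompressible boundary, and there is an orientation-preserving homeomorphism $h\colon X\cup B\to X\cup B'$. Counting hyperbolic pieces shows that $B'$ has a JSJ piece homeomorphic to $B$. Since $c(B')=c(B)$, any other piece of $B'$ is a copy of $N_2$. All of these pieces have connected boundary, so in fact $B'\cong B$. By Theorem~\ref{thm:embed}, $X$ embeds in this hyperbolic manifold. Its boundary is then boundary-parallel, so $X$ is hyperbolic too. Thus $T$ is the only JSJ torus on each side, and we may assume that $h(T)=T$.

Suppose that $h(X)=X$. Then $h$ acts on $H_1(T)$ with finite order and determinant $1$, and it preserves the rational longitude of $X$. So it acts by $\pm I$, contrary to Lemma~\ref{lem:rel}.

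Therefore $h(X)=B'$ and $h(B)=X$. If $w\neq0$, we are in case (1), and this contradicts Proposition~\ref{prop:swap}. If $w=0$, then $B$ and $B'$ both have rational longitude $m$, so $h_*^2$ has an eigenvalue $\pm1$. Since $\det h_*=-1$, the eigenvalues of $h_*$ are real, and so they are $1$ and $-1$. Then $h^2\colon B\to B'$ acts on $H_1(T)$ as the identity, again contrary to Lemma~\ref{lem:rel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mazur}]
The Mazur pattern and its axis form a two-bridge link that is not a torus link, so its complement is hyperbolic \cite{Me}. Now let $P$ be any pattern as in the statement. By Thurston's Dehn filling theorem, only finitely many of the manifolds $V_r$ fail to be hyperbolic. Twisting $P$ changes the labels of the slopes, but not these manifolds.

Let the list consist of all irreducible manifolds with incompressible torus boundary that embed in a non-hyperbolic $V_r$. The list is finite. Indeed, an incompressible torus is isotopic to a boundary torus, a JSJ torus, or a vertical torus in a Seifert piece, and a compact $2$-orbifold has only finitely many simple closed curves up to homeomorphism.

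Let $C$ be null-homologous, and let $\{r,r'\}$ be a purely cosmetic pair for a twisted satellite of $C$ with pattern $P$. Either $Y$ is an integer homology sphere, or $H_1(Y)/[C]\neq0$. So Theorem~\ref{thm:hyp} shows that neither $V_r$ nor $V_{r'}$ is hyperbolic. The pair is not inherited, by Theorem~\ref{thm:gs}. By Theorem~\ref{thm:embed}, the exterior of $C$ is on the list.
\end{proof}

\begin{thebibliography}{HRW2}

\bibitem[BL]{BL} S. Boyer and D. Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990), 181--220.

\bibitem[DLM]{DLM} A. Daemi, T. Lidman, and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.

\bibitem[Ga]{Ga} D. Gabai, \emph{Surgery on knots in solid tori}, Topology 28 (1989), 1--6.

\bibitem[Go]{Go} C. McA. Gordon, \emph{Dehn surgery on knots}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), 631--642.

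\bibitem[Gr]{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

\bibitem[Ha]{Ha} J. Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, J. Eur. Math. Soc. 25 (2023).

\bibitem[HRW1]{HRW1} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem[HRW2]{HRW2} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. London Math. Soc. 125 (2022).

\bibitem[He]{He} W. Heil, \emph{Elementary surgery on Seifert fiber spaces}, Yokohama Math. J. 22 (1974), 135--139.

\bibitem[IJT]{IJT} K. Ichihara, I. D. Jong, and Y. Tsutsumi, \emph{Purely cosmetic surgeries and Casson--Walker--Lescop invariants}, arXiv:2603.11720.

\bibitem[Le]{Le} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

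\bibitem[Me]{Me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem[OA]{OA} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[PW]{PW} I. Petkova and B. Wong, \emph{Twisted Mazur pattern satellite knots \& bordered Floer theory}, arXiv:2005.12795.

\bibitem[RR]{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017), 738--805.

\bibitem[Re]{R1} Q. Ren, \emph{Cosmetic surgery on satellite knots}, arXiv:2411.13828.

\bibitem[Sch]{Sc} M. Scharlemann, \emph{Producing reducible $3$-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem[Sco]{Sco} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[So]{So} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981), 445--454.

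\bibitem[T1]{T1} R. Tao, \emph{Cable knots do not admit cosmetic surgeries}, arXiv:1804.02210.

\bibitem[T2]{T2} R. Tao, \emph{Connected sums of knots do not admit purely cosmetic surgeries}, arXiv:1909.05048.

\bibitem[Th]{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
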